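\documentclass{article}
\usepackage{amsmath,amsthm}
\newcommand{\CC}{CC}
\newcommand{\TCC}{TCC}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{rem}{\sc Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}

\title{A Short Proof of the Shape Theorem for\\
Individual Communication Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buhrman, Klauck, Vereshchagin and Vit\'anyi showed that the cost of
communicating an individual string, as a function of the allowed complexity
of the protocol, can take every admissible shape. We derive this from
a single counting inequality, using no results on
Kolmogorov's structure function.
\end{abstract}

\section{Introduction}

Alice holds an $n$-bit string $x$, Bob holds an $n$-bit string $y$, and Alice
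must learn $y$. Their protocol has to work on all inputs, but we count only the
bits exchanged on the pair at hand. A protocol tailored to $y$ needs almost no
communication, so the interesting quantity is the trade-off between the
Kolmogorov complexity of the protocol and the number of bits sent. Buhrman,
Klauck, Vereshchagin and Vit\'anyi \cite{BKVV} proved that, to logarithmic
precision, every simple strictly decreasing function is the trade-off of some
$y$. In particular there are \emph{non-communicable} strings: they are highly
compressible, yet must be sent almost in full unless the protocol is
about as complex as the string. This is their main result on total protocols
(Theorem~5 and Corollary~1 of the arXiv version), and it is the result we
reprove. We do not discuss their results on partial protocols.

{\bf Results and Related Work:}
The proof in \cite{BKVV} passes from two-way to one-way protocols and from
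these to finite sets. It then cites the theorem of Vereshchagin and Vit\'anyi
\cite[Section~IV]{VV} on the shapes of the structure function, which contains
the difficulty. The simplest proof of that theorem known to us is the
version in the survey of Vereshchagin and Shen \cite[Section~3]{VS}. Both
versions take the first string that lies in no small simple set. For each
complexity level they maintain a set of candidates for this string, and replace
it whenever all its members have been eliminated. The main work is to bound the
number of replacements. This is done in two cases, according to whether a
replacement is due to a simple set or to an accumulation of more complex ones.

We keep their choice of the string and their use of the monotonicity of
complexity plus log-size. The replacement process and its analysis disappear.
We stop the enumeration of programs once, at a moment specified by $\alpha$
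bits of Chaitin's halting probability \cite{Ch}. The inequality showing that
the string exists then also shows that it is near the head of the list of
remaining candidates. The argument applies directly to two-way protocols, so
the two reductions are not needed either.

The idea of taking the first uncovered string goes back to Shen \cite{Sh}.
Stopping an enumeration by the leading bits of its total weight is a standard
device; it is used, for instance, to bound the a priori probability of
non-stochastic strings (\cite{MSU}, see \cite[Proposition~5]{VS}).
Our contribution is to observe that this device alone gives the whole upper
bound in the shape theorem.

\section{The Identity function}

As in \cite{KN}, a protocol on $n$-bit inputs is a finite binary tree. Each inner
node belongs to one player and specifies the next bit as a function of that
player's input. Each leaf specifies Alice's output as a function of $x$. The
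path followed on $(x,y)$ is the \emph{transcript}, and its length is
$\CC^P(x,y)$. The protocol is \emph{one-way} if all inner nodes belong to Bob.
It is \emph{correct} if it computes the Identity function $I(x,y)=y$ on all
pairs. Protocols are finite objects, so correctness is decidable. (A total
protocol given by a program can be tabulated, at a cost of $O(1)$ in
complexity.) We need two easy facts, both present in \cite{BKVV}.

\begin{lemma}\label{lem.few}
Let $P$ be a correct protocol and $l\ge0$ an integer. Fewer than $2^l$ strings
$y$ satisfy $\CC^P(x,y)<l$ for some $x$.
\end{lemma}

\begin{proof}
Suppose $(x,y)$ and $(x',y')$ have the same transcript. Then $(x,y')$ has this
transcript too, since at each node of the path Alice acts as on $(x,y)$ and Bob
as on $(x',y')$. So Alice gives the same output on $(x,y)$ and $(x,y')$, whence
$y=y'$. Thus the transcript determines $y$, and there are only $2^l-1$ bit strings of
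length less than $l$.
\end{proof}

\begin{lemma}\label{lem.list}
From $n$, $l$ and a list $A$ of at most $2^l$ strings of length $n$, one can
compute a correct one-way protocol that sends $l+1$ bits whenever $y\in A$.
\end{lemma}

\begin{proof}
If $y\in A$, Bob sends $0$ and the $l$-bit index of $y$ in $A$. Otherwise he
sends $1$ and $y$.
\end{proof}

\section{Total protocols}

We write $C$ for plain and $K$ for prefix complexity. Besides Kraft's
inequality we use only the textbook estimates \cite{LV}
\[
K(z|n)\le C(z|n)+O(\log (C(z|n)+2)),\qquad
C(z)\le C(z|u)+2C(u)+O(1),
\]
and the fact that adding a condition or applying a computable map does not
increase complexity by more than $O(1)$. Throughout, $n\ge2$.

\begin{definition}\rm
$\TCC^\alpha_I(x,y)$ is the least $\CC^P(x,y)$ over correct protocols $P$ with
$C(P|n)\le\alpha$, or $\infty$ if there are none. The same minimum over correct
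one-way protocols does not depend on $x$ and is written $\TCC^\alpha_I(y)$.
\end{definition}

\subsection{Every shape occurs}

\begin{theorem}\label{th.main}
Let $n=h(0)>h(1)>\dots>h(k)=0$ be a sequence of integers with $C(h)=O(\log n)$,
and put $h(\alpha)=0$ for $\alpha>k$. There is a string $y$ of length $n$ with
$C(y)=k+O(\log n)$ such that, for all $x$ and $\alpha$,
\begin{gather*}
\TCC_I^{\alpha+O(\log n)}(y)\le\max\{h(\alpha),1\},\\
h(\alpha+O(\log n))\le\TCC_I^{\alpha}(x,y)\le\TCC_I^{\alpha}(y).
\end{gather*}
\end{theorem}

\begin{proof}
Consider the halting programs of the reference prefix machine with condition
$n$. Give a program $p$ the \emph{weight} $2^{-|p|}$. The total weight $\Omega$
satisfies $0<\Omega\le1$. Say that $p$ \emph{covers} an $n$-bit string $z$ if
$p$ outputs a correct protocol $P$ with $\CC^P(x,z)<h(|p|)$ for some $x$.
Everything follows from this claim:
\begin{quote}
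$(*)$\quad\emph{For $0\le\alpha\le k$, a set of programs of total weight at
most $2^{-\alpha}$ covers fewer than $2^{h(\alpha)}$ strings.}
\end{quote}
Programs longer than $k$ cover nothing, so discard them; we may assume that
some remain. Each remaining $p$ has $\alpha\le|p|\le k$, hence
$h(|p|)\le h(\alpha)+\alpha-|p|$, because $h$ strictly decreases. By
Lemma~\ref{lem.few} the number of covered strings is less than
\[
\sum_p 2^{h(|p|)}\le 2^{h(\alpha)+\alpha}\sum_p2^{-|p|}\le2^{h(\alpha)}.
\]

By $(*)$ with $\alpha=0$, some $n$-bit string is covered by no program. Let $y$
be the lexicographically first one.

\emph{Lower bound.} A shortest program for a correct protocol $P$ does not
cover $y$. That is,
\begin{equation}\label{eq.low}
\CC^P(x,y)\ge h(K(P|n))\quad\text{for all }x.
\end{equation}
If $C(P|n)\le\alpha\le k$, then $K(P|n)\le\alpha+O(\log n)$, and the lower
bound follows. For $\alpha>k$ it is trivial.

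\emph{Upper bound.} Fix $\alpha\le k$, and let $q$ be the integer with
$q2^{-\alpha}<\Omega\le(q+1)2^{-\alpha}$. Run all programs in parallel, and
stop when those that have halted weigh more than $q2^{-\alpha}$. List in
lexicographic order the $n$-bit strings that they do not cover. This list
contains $y$. Each entry before $y$ is covered by a program that halts later,
and those programs weigh less than $2^{-\alpha}$ in total. By $(*)$, the string
$y$ is among the first $2^{h(\alpha)}$ entries. Call this initial part of the
list $A_\alpha$.

Since $0\le q<2^\alpha$, we can write $q$ with exactly $\alpha$ bits. From this
string and $h$ we can compute $A_\alpha$. So Lemma~\ref{lem.list} gives a
correct one-way protocol $P_\alpha$ with
\begin{equation}\label{eq.up}
C(P_\alpha|h)\le\alpha+O(1),\qquad \CC^{P_\alpha}(x,y)=h(\alpha)+1.
\end{equation}
In particular $C(P_\alpha|n)\le\alpha+O(\log n)$. For $\alpha<k$ use
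$P_{\alpha+1}$, which sends $h(\alpha+1)+1\le h(\alpha)$ bits. For
$\alpha\ge k$ use $P_k$, which sends one bit.

\emph{Complexity of $y$.} Since $A_k=\{y\}$, we have $C(y)\le k+O(\log n)$.
Conversely, let $P$ be the protocol of Lemma~\ref{lem.list} for $\{y\}$ and
$l=0$. By \eqref{eq.low}, $1\ge h(K(P|n))\ge k-K(P|n)$. As
$K(P|n)\le C(y)+O(\log n)$, we get $C(y)\ge k-O(\log n)$.
\end{proof}

\begin{remark}
The same argument proves the shape theorem of \cite{VV} for the structure
function. Let $p$ cover the elements of the set $S$ that it outputs, provided
$|S|<2^{h(|p|)}$. Then every set $S\ni y$ has $\log|S|\ge h(K(S|n))$, while
$A_\alpha\ni y$ has $\log|A_\alpha|\le h(\alpha)$ and
$C(A_\alpha|h)\le\alpha+O(1)$.
\end{remark}

\subsection{Non-communicable strings}

\begin{corollary}\label{cor.non}
For $1\le k\le n$ there is a string $y$ of length $n$ with $C(y)=k+O(\log n)$
such that, for every $x$,
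\[
\TCC^\alpha_I(x,y)\ge n-\alpha-O(\log(\alpha+2))
\quad\text{for }\alpha<C(y)-O(\log n).
\]
On the other hand, $\TCC^\alpha_I(x,y)\le1$ for all $x,y$ and
$\alpha\ge C(y)+O(1)$.
\end{corollary}

\begin{proof}
Take $h(\alpha)=n-\alpha$ for $\alpha<k$, and $h(k)=0$. For $\alpha$ in the
stated range, $C(P|n)\le\alpha$ implies
$K(P|n)\le\alpha+O(\log(\alpha+2))<k$, so \eqref{eq.low} gives
$\CC^P(x,y)\ge n-K(P|n)$. The second assertion is Lemma~\ref{lem.list} for the
list $\{y\}$.
\end{proof}

\section{Comparison with the original statements}

The result is announced in \cite{BKVV} as holding to logarithmic precision,
but the displayed statements leave some conventions and error terms implicit.
Our wording differs in four places, and each difference is forced.

\begin{itemize}
\item
We read ``decreasing'' as integer-valued and strictly decreasing, which makes
the further hypothesis $h(\alpha)+\alpha\ge k$ of \cite{BKVV} automatic. For
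merely non-increasing $h$ the theorem is false. Indeed, hard-wiring a prefix of
$y$ gives $\TCC^\alpha_I(y)\le n-\alpha+O(1)$ for $O(1)\le\alpha\le n$, which
excludes the function equal to $n$ on all of $[0,n/2)$.

\item
The equality $C(y)=k$ in \cite{BKVV} has to be read up to $O(\log n)$, the
precision supplied by \cite{VV}. Taken literally it fails for $k=1$ and large
$n$, since only finitely many strings have complexity $1$.

\item
A correct tree protocol always sends at least one bit, which explains
$\max\{h(\alpha),1\}$. In \cite{BKVV} a hard-wired string is counted as costing
$0$, which amounts to letting Alice see where Bob's message ends. Under that
convention, let Bob in Lemma~\ref{lem.list} send the bare index if $y\in A$,
and $1y$ otherwise (we use only $l\le n$). Lemma~\ref{lem.few} is unaffected,
and our upper bound becomes $h(\alpha)$ for all $\alpha$.

\item
Corollary~1 of \cite{BKVV} states the lower bound as $n-\alpha$. By
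\eqref{eq.low}, exactly this holds if protocols are measured by prefix
complexity. For plain complexity no long string satisfies it, because of
Martin-L\"of's complexity oscillations \cite{ML}. Let $m+2^{m+1}\le n$, let $w$
be the first $m$ bits of any $y$, let $t$ have binary expansion $1w$, and let
$v$ be the next $t$ bits of $y$. The length of $v$ determines $w$. Hence
Lemma~\ref{lem.list}, applied to the strings beginning with $wv$, gives a
protocol of complexity at most $\alpha=t+O(1)$ that sends
$n-t-m+1=n-\alpha-\log\alpha+O(1)$ bits on $y$. So the error term in
Corollary~\ref{cor.non} has the right order.
\end{itemize}

\end{document}
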